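\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Coulomb-Induced Circular Photogalvanic Effect\\
at the Inter-Band Absorption Edge of Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the inter-band circular photogalvanic effect in quantum wells to all orders in the electron-hole attraction. Together with the $k$-cubic spin splitting, the attraction produces a photocurrent which free carriers do not have. This current survives at equal electron and hole relaxation times and rises as the square root of the excess photon energy. Its spectrum is obtained in closed form for thin wells and is reduced to one radial integral for wells of finite width.
\end{abstract}

\maketitle

Circularly polarized light drives an electric current in an unbiased quantum well (QW) of sufficiently low symmetry. This circular photogalvanic effect (CPGE) was first studied in QWs with infrared radiation~\cite{PRL01,review}. Bel'kov \textit{et al.}~\cite{Belkov} detected it at inter-band excitation of (113)-grown GaAs QWs and explained it by the $k$-linear spin splitting of the subbands. Their model, like the microscopic theory of Golub~\cite{Golub}, treats the electron and the hole as free particles. Near the absorption edge, however, their attraction is not small. Photocurrents have been computed from multiband models~\cite{Duc10}, including numerical treatments of the attraction in GaAs QWs~\cite{Duc19} and in magnetized MoS$_2$~\cite{Wicaksono}. Analytical results with exact Coulomb functions are known for the linear photogalvanic effect in bulk crystals~\cite{Shelest,Budkin24} and monolayers~\cite{Budkin26}, and for two-color current injection~\cite{Bhat}. In these solutions the bands are parabolic and the asymmetry resides in the optical matrix elements. In the present work we solve the problem in which the Coulomb-coupled pair itself has an asymmetric, spin-split dispersion. The solution reveals a CPGE mechanism which, to our knowledge, has not been identified before.

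We consider the geometry of Ref.~\cite{Belkov}: a QW of $C_s$ symmetry at normal incidence, with $x$ perpendicular to the mirror plane. The well is undoped. The subbands $e1$ and $hh1$ are described by
\begin{align}
\varepsilon_{e,\pm1/2}&=\varepsilon_g+\frac{\hbar^2q^2}{2m_e}\pm(\beta_e+\gamma_eq^2)q_x ,\nonumber\\
\varepsilon_{hh,\pm3/2}&=-\Big[\frac{\hbar^2q^2}{2m_h}\pm(\beta_h+\gamma_hq^2)q_x\Big],
\label{bands}
\end{align}
where $\bm q$ is the in-plane wave vector. A $\sigma_+$ photon induces the transition $-3/2\to-1/2$ with a matrix element proportional to $1+bq_x$. The model of Ref.~\cite{Belkov} corresponds to $\gamma_{e,h}=b=0$ and no interaction. We put $M=m_e+m_h$, $\mu=m_em_h/M$, and
\[
E=\hbar\omega-\varepsilon_g=\frac{\hbar^2k^2}{2\mu}>0,\quad
a=\frac{\kappa\hbar^2}{\mu e^2},\quad \eta=\frac1{ka},
\]
where $\kappa$ is the dielectric constant and $e>0$. The calculation is of first order in the asymmetry parameters $\beta_{e,h}$, $\gamma_{e,h}$, $b$, and exact in $\eta$. As in Refs.~\cite{Belkov,Golub}, the current equals the generation rate of the carrier velocities multiplied by the momentum relaxation times $\tau_e$ and $\tau_h$, which we take constant. The mean free path is assumed to exceed both $1/k$ and $1/(k^2a)$ by far, so that the pair separates before it scatters.

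For a well much thinner than $a$ the photocurrent is
\begin{equation}
j_x=eG_0S\,P_{circ}\big[(\tau_h-\tau_e)V-\bar\tau u\big].
\label{j}
\end{equation}
Here $P_{circ}$ is the helicity, $G_0$ is the generation rate of free pairs, $S=2/(1+e^{-2\pi\eta})$ is the Sommerfeld factor~\cite{Shinada}, and $\bar\tau=(m_h\tau_e+m_e\tau_h)/M$. The mean center-of-mass and relative velocities of a pair created by a $\sigma_+$ photon are
\begin{align}
V&=\frac{m_h(\beta_h+2\gamma_hk^2)-m_e(\beta_e+2\gamma_ek^2)}{\hbar M},\label{V}\\
u&=\frac{\hbar k^2}{\mu}\,b+\frac{4(\gamma_e+\gamma_h)k}{\hbar a}\,\Phi(\eta),\label{u}
\end{align}
where
\begin{equation}
\Phi(\eta)=\frac\pi4+\frac12\sum_{n=1}^\infty\frac{n}{n+1}\,\frac{\eta}{(n+\frac12)^2+\eta^2}.
\label{Phi}
\end{equation}
The last term of Eq.~(\ref{u}) is the Coulomb-induced CPGE, our main result. The function $\Phi$ always lies between its high-energy limit $\pi/4$ and its edge value $\pi/2$. Hence this term never changes sign, and at the edge
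\begin{equation}
u\simeq\frac{2\pi(\gamma_e+\gamma_h)}{\hbar^2a}\sqrt{2\mu E}.
\label{edge}
\end{equation}
For $\tau_e=\tau_h$ the whole current starts as $\sqrt E$, whereas for free carriers it starts as $E$. For $\tau_e\ne\tau_h$ the square root is added to a step.

The form of Eq.~(\ref{j}) follows from symmetry and kinematics. The reflection $x\to-x$ interchanges the two helicities, so the helicity-dependent current flows along $x$ and it suffices to treat $\sigma_+$ light. This reflection combined with time reversal makes $b$ real. The mean velocities of the electron and the hole are $v_e=V+m_hu/M$ and $v_h=V-m_eu/M$. If $G$ pairs are created per unit time and area, then $j_x=eG(\tau_hv_h-\tau_ev_e)$, which is Eq.~(\ref{j}) with $G=G_0S$. The parabolic terms of Eq.~(\ref{bands}) cancel in $m_ev_e+m_hv_h$. The remainder is already of first order and can be averaged over the isotropic distribution of separated pairs, $|\bm q|=k$. Since $\partial(q^2q_x)/\partial q_x$ averages to $2k^2$, we obtain Eq.~(\ref{V}). At $\gamma_{e,h}=0$, the quantity $2V$ is the sum of two velocities given in Eq.~(4) of Ref.~\cite{Belkov}.

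The microscopic picture of the relative motion is as follows. For free carriers with a constant matrix element and any pair energy $\varepsilon(\bm q)$,
\begin{equation}
u\propto\int d^2q\,\frac{\partial\varepsilon}{\partial q_x}\,\delta(\varepsilon-\hbar\omega)=0,
\label{free}
\end{equation}
because the integrand is a total derivative. The mechanism of Ref.~\cite{Belkov} is therefore a drift of the neutral pair as a whole, and it carries no current at $\tau_e=\tau_h$. Attraction invalidates Eq.~(\ref{free}). The pair is born inside a potential well and passes through a range of kinetic energies on its way out. The linear splitting displaces all constant-energy contours equally, which changes only the phase of the wave function. The cubic splitting displaces them by different amounts, and the outgoing flux becomes asymmetric.

We now derive Eq.~(\ref{u}). Light creates the electron and the hole at the same point. The amplitude of their relative motion is thus the outgoing solution of
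\begin{equation}
(h-k^2+\lambda_1p_x+\lambda p^2p_x)\psi=(1+bp_x)\delta(\bm r).
\label{wave}
\end{equation}
Here $\bm p=-i\nabla$, $h=p^2+U(r)$, the interaction energy is $\hbar^2U/2\mu$, and
\[
\lambda_1=-\frac{2\mu}{\hbar^2}(\beta_e+\beta_h),\quad
\lambda=-\frac{2\mu}{\hbar^2}(\gamma_e+\gamma_h).
\]
We put $g=1/a$ and at first allow any well width. Then $U$ is the Coulomb potential averaged over the subband densities, so that $|U|\le2g/r$ and $U=-2g/r+O(r^{-3})$ at large $r$.

Let $\psi_0(r)$ be the outgoing solution of $(h-k^2)\psi_0=\delta(\bm r)$. The radial operator for unit angular momentum is
\[
L=-\partial_r^2-r^{-1}\partial_r+r^{-2}+U-k^2 .
\]
Let $F$ and $Q$ be its regular and outgoing null solutions, normalized by $F\simeq r$ and $Q\simeq-1/(2\pi r)$ at $r\to0$. Then
\begin{gather*}
r(FQ'-F'Q)=1/\pi,\\
(h-k^2)(-iQ\cos\varphi)=p_x\delta(\bm r),
\end{gather*}
where $\varphi$ is the polar angle of $\bm r$. The equation for $\psi_0$ gives two identities,
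\begin{align*}
p_x\psi_0&=(h-k^2)\,\tfrac i2x\psi_0,\\
p^2p_x\psi_0&=k^2p_x\psi_0+(h-k^2)p_x\psi_0-Up_x\psi_0 .
\end{align*}
The first expresses the familiar removal of $k$-linear terms by a gauge transformation~\cite{Aleiner}. The second follows by applying $p_x$ to $p^2\psi_0=\delta(\bm r)+(k^2-U)\psi_0$ and using $(h-k^2)p_x\psi_0=p_x\delta(\bm r)-(p_xU)\psi_0$. With them, the first-order solution of Eq.~(\ref{wave}) is
\begin{multline}
\psi=\psi_0-\tfrac i2(\lambda_1+\lambda k^2)x\psi_0\\
+(-ibQ+i\lambda\psi_0'+\lambda\chi)\cos\varphi,
\label{psi}
\end{multline}
where $\chi(r)$ is outgoing, has no $1/r$ singularity, and obeys
\begin{equation}
L\chi=-iU\psi_0' .
\label{chi}
\end{equation}

The velocity $u$ is read off at large $r$, where $\psi_0'/\psi_0\to ik$. The second term of Eq.~(\ref{psi}) is a pure phase. It makes the local wave vector equal to $\bm q=k\bm n-(\lambda_1+\lambda k^2)\hat{\bm x}/2$, with $\bm n=\bm r/r$. The phase coming from $\chi$ grows only logarithmically, as shown below, and does not affect $\bm q$. The local group velocity is
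\[
\frac{\hbar}{2\mu}\nabla_{\bm q}(q^2+\lambda_1q_x+\lambda q^2q_x)
=\frac{\hbar k}{\mu}(1+\lambda k\cos\varphi)\,\bm n .
\]
The density is
\begin{gather*}
|\psi|^2=|\psi_0|^2\,[1+2(Z-\lambda k)\cos\varphi],\\
Z=\lim_{r\to\infty}{\rm Re}\Big(b\rho+\lambda\frac{\chi}{\psi_0}\Big),\quad
\rho=-i\lim_{r\to\infty}\frac{Q}{\psi_0}.
\end{gather*}
The total flux through a large circle, and hence $G$, has no first-order correction. The flux of the $x$ component of velocity contains the group velocity twice, so the terms $\lambda k\cos\varphi$ cancel. Dividing it by the total flux, we get
\begin{equation}
u=\hbar kZ/\mu .
\label{uZ}
\end{equation}
Variation of constants in Eq.~(\ref{chi}) gives
\[
\chi=i\pi\Big[Q\int_0^rFU\psi_0's\,ds+F\int_r^\infty QU\psi_0's\,ds\Big].
\]
The second integrand oscillates, and that term drops out of $\chi/\psi_0$ at large $r$. The first integral grows at most as $\ln r$. Thus for any well width
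\begin{equation}
u=\frac{\hbar k}{\mu}\Big[b\,{\rm Re}\rho-\pi\lambda\int_0^\infty{\rm Re}(\rho\,\psi_0')\,FU\,r\,dr\Big].
\label{general}
\end{equation}

For a thin well, $U=-2g/r$, Eq.~(\ref{chi}) can be solved explicitly. With $z=\frac12-i\eta$ and $\ell=\ln(2kr)-i\pi/2$,
\[
\psi_0=\frac{\Gamma(z)}{2\pi}\,e^{ikr}\,{\cal U}(z,1,-2ikr),
\]
where ${\cal U}$ is the Tricomi function. Its limiting forms~\cite{DLMF} are
\begin{align}
\psi_0&\simeq-\frac{\ell+\Psi(z)+2C}{2\pi},&&r\to0,\label{small}\\
\psi_0&\simeq\frac{\Gamma(z)}{2\pi}\,e^{ikr-z\ell},&&r\to\infty,\label{large}
\end{align}
where $\Psi$ is the digamma function and $C$ is Euler's constant. By Eq.~(\ref{large}), the flux exceeds its free value by the factor $|\Gamma(z)|^2e^{\pi\eta}/\pi=S$.

The Coulomb ladder relations~\cite{Infeld}, which can be verified from the radial equation for $\psi_0$, read
\begin{equation}
Q=\psi_0'+2g\psi_0,\quad Q'=(2g-r^{-1})Q-K^2\psi_0,
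\label{ladder}
\end{equation}
with $K^2=k^2+4g^2$. Hence $Q/\psi_0\to ik+2g=2ikz$ and $\rho=k-2ig$. As ${\rm Re}\rho=k$, the first term of Eq.~(\ref{u}) follows. Per absorbed photon it is the same as for free carriers.

To find $\chi$ we use three relations, valid for $r>0$:
\begin{align*}
L\,\partial_gQ&=2Q/r,\\
L(\ell Q)&=2Q/r^2-4gQ/r+2K^2\psi_0/r,\\
L[(r^{-1}+4g)\psi_0]&=2Q/r^2 .
\end{align*}
The first is the derivative of $LQ=0$ with respect to $g$ at fixed $k$. The second is $L(\ell Q)=-2Q'/r$ combined with Eq.~(\ref{ladder}). The third follows from $L\psi_0=\psi_0/r^2$ and $L(\psi_0/r)=2\psi_0'/r^2$. Define
\begin{multline}
X=\frac{k^2}{2K^2}\,\partial_gQ-\frac{g}{K^2}\Big\{[\ell+\Psi(z)+2C]\,Q\\
-(r^{-1}+4g)\psi_0\Big\}.
\label{X}
\end{multline}
The three relations give $LX=(Q-2g\psi_0)/r=\psi_0'/r$. The function $X$ is outgoing. By Eq.~(\ref{small}) the singular terms $r^{-1}\ln r$ and $r^{-1}$ cancel in the braces. They are also absent from $\partial_gQ$, because the leading term of $Q$ is independent of $g$. Consequently $\chi=2igX$.

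At large $r$, Eq.~(\ref{large}) and $\partial_gz=-i/k$ give
\[
\partial_gQ/\psi_0\simeq2+2z[\Psi(z)-\ell].
\]
Substituting this in Eq.~(\ref{X}) and using $K^2=4k^2zz^*$, we find
\begin{equation}
\frac{X}{\psi_0}\simeq1-\frac{\ell+C}{2}+\frac{z}{2z^*}\,[\Psi(z)+C].
\label{Xinf}
\end{equation}
The term $\ln(2kr)$ is real here, so it enters $\psi$ only as a phase. What remains is ${\rm Re}(\chi/\psi_0)\to-2g\Phi$, with
\begin{equation}
\Phi=\frac\pi4+\frac12\,{\rm Im}\Big\{\frac{z}{z^*}\,[\Psi(z)+C]\Big\}.
\label{Phi2}
\end{equation}
Together with Eq.~(\ref{uZ}) this proves Eq.~(\ref{u}). Since $z-1=-z^*$, the standard series for the digamma function becomes
\[
\Psi(z)+C=-z^*\sum_{n=0}^\infty\frac1{(n+1)(n+z)},
\]
which turns Eq.~(\ref{Phi2}) into Eq.~(\ref{Phi}). All terms of that sum are positive, and
\[
\sum_{n=0}^\infty\frac{\eta}{(n+\frac12)^2+\eta^2}=\frac\pi2\tanh\pi\eta .
\]
This gives $\pi/4<\Phi<\pi/2$ and $\Phi(0)=\pi/4$. Replacing $n/(n+1)$ by unity changes the sum by $O(\eta^{-1}\ln\eta)$, so $\Phi(\infty)=\pi/2$.

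Both limits can be checked in Eq.~(\ref{general}) without using Eq.~(\ref{X}). For weak attraction, $\rho=k$, $F=2J_1(kr)/k$ and $\psi_0=\frac i4H_0^{(1)}(kr)$. Then
\[
\Phi=-\frac\pi2\int_0^\infty J_1(t)Y_1(t)\,dt=\frac\pi4 .
\]
At $k=0$ we have $\rho=-2ig$, $F=J_2(t)/g$ and $\psi_0=\frac i2H_0^{(1)}(t)$, with $t=\sqrt{8gr}$. Then
\[
\Phi=\pi\int_0^\infty J_1(t)J_2(t)\,dt=\frac\pi2 .
\]

The square-root onset is not a peculiarity of the strictly two-dimensional potential. Put $w=\sqrt{k^2-U}$. At large $r$, both $\psi_0$ and $Q$ are proportional to $(rw)^{-1/2}\exp(i\int w\,dr)$. The Liouville--Green error bound~\cite{Olver} makes the relative error of order $\int_r^\infty ds/(ws^2)=O(\sqrt{a/r})$, uniformly in $k$. Writing the real function $F$ as a combination of $Q$ and $Q^*$ and using the Wronskian, we obtain
\[
\rho\,\psi_0'Fr=\frac{1-e^{2i\theta}}{2\pi i}+O(\sqrt{a/r}),\quad \theta'=w .
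\]
The constant term is imaginary and drops out of Eq.~(\ref{general}). The oscillating term, integrated by parts, and the remainder each contribute $O(g\sqrt{a/R})$ from the region $r>R$. The integral therefore converges uniformly in $k$. At fixed $r$ the solutions are continuous down to $k=0$, and so is $\rho$. Thus $u/k$ has a finite limit at the edge for any well width. This limit depends continuously on the width and tends to the value in Eq.~(\ref{edge}) as the width vanishes. For $\gamma_e+\gamma_h\ne0$ it is therefore nonzero in all sufficiently thin wells.

The result extends to other growth directions and to oblique incidence, provided the transition is allowed at $\bm q=0$ and spin precession during $\tau_{e,h}$ is weak. The splitting is then a matrix in the spin space of the pair, while $h$ is still independent of spin. To first order the flux involves only the projection of $\psi$ on the spin state created at $\bm q=0$. Hence the splitting is replaced by its mean value in that state, and the $q$-linear matrix element by its projection on it. Third angular harmonics of the cubic terms do not contribute, because $\psi_0$ is isotropic. The Coulomb-induced current is thus linear in the optically oriented spins of the electron and the hole, in line with the correlation between CPGE and spin polarization seen in Ref.~\cite{Belkov}. In this general setting $b$ may be complex. Its imaginary part adds $2\hbar k\,{\rm Im}\,b/(\mu a)$ to $u$. That term is even in the helicity and is the known ballistic current of Refs.~\cite{Shelest,Budkin24,Budkin26}.

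To estimate the size of the effect we keep only the bulk Dresselhaus splitting of electrons. Each of its spin components is a harmonic cubic polynomial in the three-dimensional wave vector. For any growth axis $z$, a term $c\,q_z^2q_x$ is therefore accompanied by $-c\,q^2q_x/4$, so that $\gamma_e=-\beta_e/(4\langle q_z^2\rangle)$. Take $m_e=0.067m_0$, $m_h=0.15m_0$, $\kappa=12.5$, $\langle q_z^2\rangle=(\pi/15\,{\rm nm})^2$ and $E=10$~meV. Then $a\approx14$~nm and $\Phi\approx0.97$. The Coulomb part of $u$ is $-0.17\beta_e/\hbar$, while $V\approx-0.27\beta_e/\hbar$. For a 15~nm well the closed form gives only the order of magnitude, and Eq.~(\ref{general}) should be used for a quantitative comparison. The estimate indicates that the new current is comparable to the free-carrier one, and opposes it when $\tau_h>\tau_e$.

The theory concerns the continuum just above the $hh1$--$e1$ edge. It omits exchange, mass anisotropy, the spin-galvanic effect, and valence-band mixing beyond that contained in the parameters of Eq.~(\ref{bands}) and in $b$. It does not describe the minimum observed at 1.67~eV in Ref.~\cite{Belkov}, far above the edge of a doped sample. Undoped high-mobility (110) or (113) wells at low temperature are suitable for testing it.

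In conclusion, we have obtained the inter-band CPGE near the absorption edge to all orders in the electron-hole attraction. The attraction multiplies the free-carrier currents of a thin well by the Sommerfeld factor and adds a further current, proportional to the cubic spin splitting. This current needs no difference between the electron and hole relaxation times, and it changes the threshold law of the relative motion from linear to square-root.

\begin{thebibliography}{99}
\bibitem{PRL01} S.D.~Ganichev \textit{et al.}, Phys. Rev. Lett. \textbf{86}, 4358 (2001).
\bibitem{review} E.L.~Ivchenko and S.D.~Ganichev, arXiv:1710.09223.
\bibitem{Belkov} V.V.~Bel'kov \textit{et al.}, Solid State Commun. \textbf{128}, 283 (2003); arXiv:cond-mat/0308420.
\bibitem{Golub} L.E.~Golub, Phys. Rev. B \textbf{67}, 235320 (2003); arXiv:cond-mat/0208295.
\bibitem{Duc10} H.T.~Duc, J.~F\"orstner, and T.~Meier, Phys. Rev. B \textbf{82}, 115316 (2010).
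\bibitem{Duc19} H.T.~Duc, C.~Ngo, and T.~Meier, Phys. Rev. B \textbf{100}, 045308 (2019).
\bibitem{Wicaksono} Y.~Wicaksono and T.~Kariyado, arXiv:2612.26429.
\bibitem{Shelest} V.I.~Shelest and M.V.~Entin, Sov. Phys. Semicond. \textbf{13}, 1353 (1979).
\bibitem{Budkin24} G.V.~Budkin and E.L.~Ivchenko, arXiv:2409.05571.
\bibitem{Budkin26} G.V.~Budkin and E.L.~Ivchenko, arXiv:2609.22001.
\bibitem{Bhat} R.D.R.~Bhat and J.E.~Sipe, Phys. Rev. B \textbf{72}, 075205 (2005).
\bibitem{Shinada} M.~Shinada and S.~Sugano, J. Phys. Soc. Jpn. \textbf{21}, 1936 (1966).
\bibitem{Aleiner} I.L.~Aleiner and V.I.~Fal'ko, Phys. Rev. Lett. \textbf{87}, 256801 (2001).
\bibitem{DLMF} \textit{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Sec.~13.2.
\bibitem{Infeld} L.~Infeld and T.E.~Hull, Rev. Mod. Phys. \textbf{23}, 21 (1951).
\bibitem{Olver} F.W.J.~Olver, \textit{Asymptotics and Special Functions} (Academic Press, 1974), Ch.~6.
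\end{thebibliography}

\end{document}
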